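# A recursive proof of the uniform bound for Hecke $L$-functions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The purpose of this article is to give a short proof of the theorem of M. Jutila and Y. Motohashi [11] that, for all $t\ge0$,
$$H_j(\tfrac12+it)\ll(\kappa_j+t)^{1/3+\varepsilon},\qquad H_{j,k}(\tfrac12+it)\ll(k+t)^{1/3+\varepsilon},\tag{1.1}$$
together with the spectral fourth moment estimate that lies behind it.

We first fix the notation. Let $\psi_j$ run over an orthonormal basis of real analytic Hecke cusp forms for $\mathrm{PSL}_2(\mathbb Z)$, with Laplace eigenvalues $\frac14+\kappa_j^2$, Hecke eigenvalues $\tau_j(n)$ and parities $\epsilon_j$. Let $\psi_{j,k}$ run over an orthonormal Hecke basis of the holomorphic cusp forms of weight $2k$, with normalised eigenvalues $\tau_{j,k}(n)$. Write $e(x)=e^{2\pi ix}$. Let $\varrho_j$ be the coefficient of $\sqrt yK_{i\kappa_j}(2\pi y)e(x)$ in $\psi_j$, and $\varrho_{j,k}$ that of $e(z)$ in $\psi_{j,k}$. We put
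$$\alpha_j=\frac{|\varrho_j|^2}{\cosh\pi\kappa_j},\qquad \alpha_{j,k}=\frac{8(2k-1)!}{(4\pi)^{2k+1}}|\varrho_{j,k}|^2,\qquad \eta_r(n)=\sum_{ab=n}(a/b)^{ir},\qquad\sigma_s(n)=\sum_{d\mid n}d^s.$$
The cusp forms and the Eisenstein series $E_r$ will be treated as the points $V$ of one measure space:

| $V$ | $r_V$ | $\tau_V(n)$ | measure $dV$ |
|---|---|---|---|
| $\psi_j$ | $\kappa_j$ | $\tau_j(n)$ | mass $\alpha_j$ |
| $\psi_{j,k}$ | $-i(k-\frac12)$ | $\tau_{j,k}(n)$ | mass $2\alpha_{j,k}$ |
| $E_r$, $r\in\mathbb R$ | $r$ | $\eta_r(n)$ | $\pi^{-1}\lvert\zeta(1+2ir)\rvert^{-2}dr$ |

Note that $r_V^2$ is always real. The Hecke $L$-function is $H_V(s)=\sum\tau_V(n)n^{-s}$, written $H_j$ or $H_{j,k}$ for cusp forms.

For a fixed form, (1.1) is due to A. Good [2] and T. Meurman [12]. The bound for $H_j(\frac12)$ is due to A. Ivić [4], and Jutila [8] derived it from a fourth moment. P. Humphries and R. Khan [3, Section 6] gave another treatment of the fourth moment at $t=0$, based on the reciprocity formula of Kuznetsov and Motohashi [15].

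For the uniform statement we know only the proof in [11], which divides $t$ into three ranges. With $\kappa_j$ of size $K$, the range $t\ge K^{3/2}$ is covered by Jutila's mean square theorem [10]. For smaller $t$ the fourth moment is transformed into an additive divisor sum, and then into a new spectral sum. The spectral large sieve bounds this sum when $t\le K^{2/3}$. The remaining range needs a second mean value theorem, for $H_j^2(\frac12)|H_j(\frac12+it)|^2$. Its proof takes an explicit formula for a twisted mean square, two more additive divisor sums, and both [10] and its holomorphic analogue.

We avoid the division into ranges, and all these auxiliary theorems, by proving a statement wide enough to serve as its own input. For $Q\ge1$ let
$$\mathcal M(Q)=\sup_{|t|\le Q,\ |\lambda|\le Q^2}\ \int_{|r_V^2-\lambda|\le Q^{4/3}}|H_V(\tfrac12+it)|^4\,dV,\tag{1.2}$$
where $t$ and $\lambda$ are real.

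**Theorem 1.** *We have $\mathcal M(Q)\ll Q^{4/3+\varepsilon}$.*

**Theorem 2.** *For $1\le G\le K$ and every $t\ge0$,*
$$\sum_{K\le\kappa_j\le K+G}\alpha_j|H_j(\tfrac12+it)|^4+\sum_{K\le k\le K+G}\sum_j\alpha_{j,k}|H_{j,k}(\tfrac12+it)|^4\ll\bigl(GK+(K+t)^{4/3}\bigr)^{1+\varepsilon}.\tag{1.3}$$
*In particular, the left side is $\ll GK^{1+\varepsilon}$ if $G=(K+t)^{4/3}K^{-1+\varepsilon}$ and $t\ll K^{3/2-\varepsilon}$. The bounds (1.1) hold uniformly for all $t\ge0$ and all cusp forms.*

This contains the main result of [11], its Theorem 1, as well as its Theorem 3. Everything will be deduced from the following assertion.

**Proposition.** *Let $\theta\ge0$. If $\mathcal M(Q)\ll Q^{4/3+\theta}$ for all $Q\ge1$, then $\mathcal M(Q)\ll Q^{4/3+3\theta/4+\varepsilon}$.*

The reason is that the new spectral sum is essentially a mean of $|H_V(\frac12)^3H_V(\frac12+2it)|$ over $|r_V|\le Q^{2/3}$. This range is a single window in (1.2), so Hölder's inequality leads back to $\mathcal M$. The three central values together lose $(Q^{2/3})^{3\theta/4}$, and the last factor loses $Q^{\theta/4}$. The total loss is only $Q^{3\theta/4}$.

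Two further choices shorten the analysis.

- We weight the spectrum with a Poisson kernel in $r_V^2$. Its transform is a single Bessel function, wherever the window lies.
- We expand $H_V(s+it)H_V(s-it)$, whereas [11] expands $H_V^2(s+it)$. The phase of the additive divisor sum then depends on $\lambda$ and $t$ only through $\lambda-t^2$.

The route through Kloosterman sums and additive divisor sums is that of [11], and the dual moment is implicit in [11, (6.33), (6.36)]. Recursion on a spectral moment was used by Jutila [9] for the twelfth moment of central values. Sums of the shape (4.7) below, with cusp form coefficients, occur in V. Blomer, S. Jana and P. D. Nelson [1]. They occur with two large parameters in a preprint of Z. Wang [16], whose reduction parallels our Section 4 and which then proceeds differently. Section 5 follows the method of Kuznetsov and Motohashi [13] for the additive divisor problem. None of the results of these papers is assumed.

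**Convention 1.** The number $\varepsilon>0$ is arbitrarily small and $A$ is arbitrarily large. Implied constants may depend on them, on $\theta$, on the number $\delta$ of Convention 2, and on orders of differentiation. We write $D=x\,d/dx$, whatever the name of the variable. The Mellin transform of $w$ is $w^*$, and $(c)$ is the vertical line with real part $c$.

## 2. Basic identities

We use the functional equation and convexity bound for $H_V$, and the classical estimates for $\zeta$ and $1/\zeta$ on the line $(1)$. We also use the following standard facts (see [7], [14], and [5] for $\alpha_j$):
$$\int_{|r_V|\le K}dV\ll K^2\quad(K\ge1),\qquad \tau_V(n)\ll n,\qquad \alpha_j\gg\kappa_j^{-\varepsilon},\qquad\alpha_{j,k}\gg k^{-\varepsilon},\tag{2.1}$$
$$\sum_n\frac{\sigma_{-i\gamma}(n)\tau_V(n)}{n^s}=\frac{H_V(s)H_V(s+i\gamma)}{\zeta(2s+i\gamma)},\qquad \sum_\ell\frac{c_\ell(n)}{\ell^{1+s}}=\frac{\sigma_{-s}(n)}{\zeta(1+s)}.\tag{2.2}$$
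These two series converge absolutely for $\Re s>2$ and $\Re s>0$ respectively. Here $S(m,n;\ell)$ denotes the Kloosterman sum and $c_\ell(n)=S(n,0;\ell)$.

With Bessel functions as in [17], put
$$\begin{aligned}B_r^+(x)&=\frac{\pi i}{\sinh\pi r}\bigl(J_{2ir}(x)-J_{-2ir}(x)\bigr)=2K_{2ir}(ix)+2K_{2ir}(-ix),\\ B_r^-(x)&=\frac{\pi i}{\sinh\pi r}\bigl(I_{2ir}(x)-I_{-2ir}(x)\bigr)=4\cosh(\pi r)K_{2ir}(x).\end{aligned}\tag{2.3}$$
At $r=r_k=-i(k-\frac12)$ these equal $2\pi(-1)^kJ_{2k-1}(x)$ and $0$.

**Lemma 1.** *Let $t\ne0$ be real, $q\bar q\equiv1\bmod\ell$, and $g\in C_c^\infty(0,\infty)$. Then*
$$\begin{aligned}\sum_n\eta_t(n)e\Bigl(\frac{qn}\ell\Bigr)g(n)={}&\frac1\ell\sum_\pm\zeta(1\pm2it)\int g(y)\Bigl(\frac y{\ell^2}\Bigr)^{\pm it}dy\\&+\frac1\ell\sum_\pm\sum_n\eta_t(n)e\Bigl(\mp\frac{\bar qn}\ell\Bigr)\int g(y)B_t^\pm\Bigl(\frac{4\pi\sqrt{ny}}\ell\Bigr)dy.\end{aligned}$$

*Proof.* This is Voronoï's formula, the Mellin inverse of the functional equation of Estermann's zeta-function [14, Lemma 3.7]. ∎

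**Lemma 2.** *Let $\varphi$ be smooth on $(0,\infty)$ and, with all its derivatives, of rapid decay at $0$ and $\infty$. For $m,n\ge1$,*
$$\sum_\ell\frac{S(m,\pm n;\ell)}\ell\varphi\Bigl(\frac{4\pi\sqrt{mn}}\ell\Bigr)=\frac12\int\epsilon_V^\pm\tau_V(m)\tau_V(n)\int_0^\infty B_{r_V}^\pm(x)\varphi(x)\frac{dx}x\,dV,$$
*where $\epsilon_V^-=\epsilon_j$ for $V=\psi_j$, and $\epsilon_V^\pm=1$ in all other cases.*

*Proof.* This is Kuznetsov's formula [14, Theorems 2.3 and 2.5]. ∎

**Lemma 3.** *Let $\lambda$ be real and $X\ge16+4|\lambda|^{1/2}$. Define $h$, and $\nu$ in the first quadrant, by*
$$h(r)=\frac X{(r^2-\lambda)^2+X^2},\qquad \nu^2=-4\lambda+4iX.$$
*Then, with $h_0\ll1$,*
$$\int h(r_V)\tau_V(m)\tau_V(n)\,dV=h_0\delta_{m,n}-2\sum_\ell\frac{S(m,n;\ell)}\ell\,\Im\frac{J_\nu(4\pi\sqrt{mn}/\ell)}{\cos(\pi\nu/2)}.$$

*Proof.* This is a form of the classical resolvent identity (compare [6, Chapter 9]). We have $\Re\nu\ge2$, so $h$ is even, regular for $|\Im r|<1$, and $O(|r|^{-4})$ at infinity. Add the Bruggeman–Kuznetsov formula for $h$ to the Petersson formulas weighted by $2h(r_k)$ (see [14, Chapter 2]). The left side becomes $h_0\delta_{m,n}+\sum_\ell\ell^{-1}S(m,n;\ell)\hat h(4\pi\sqrt{mn}/\ell)$, where
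$$\pi^2h_0=\int_{\mathbb R}r\tanh(\pi r)h(r)\,dr+\sum_{k\ge1}(2k-1)h(r_k)\ll1,$$
$$\hat h(x)=\frac{2i}\pi\int_{\mathbb R}\frac{rh(r)}{\cosh\pi r}J_{2ir}(x)\,dr+\frac2\pi\sum_{k\ge1}(-1)^k(2k-1)h(r_k)J_{2k-1}(x).$$
Move the last integral to $\Im r=-p$, with $p$ a large integer. The power series of $J_{2ir}$ shows that the new integral tends to $0$ as $p\to\infty$. The poles at the $r_k$ cancel the sum over $k$. There remain the poles of $rh(r)$ at $2ir=\nu$ and $2ir=\bar\nu$, with residues $-1/(4i)$ and $1/(4i)$. They give the stated kernel. ∎

**Lemma 4.** *For real $t$ and $\delta>0$,*
$$\eta_t(n)=\sum_\pm\sum_\ell\frac{c_\ell(n)}\ell\,\Omega_{\pm t}\Bigl(\frac n{\ell^2}\Bigr),\qquad\Omega_t(x)=\frac1{2\pi i}\int_{(\delta)}\zeta(1+2\xi+2it)x^{\xi+it}e^{\xi^2}\frac{d\xi}\xi.$$
*Moreover, $D^j\Omega_t(x)\ll(1+|t|)^j\min(x^\delta,x^A)$.*

*Proof.* This device is taken from M. Young [18]. The function $g(s)=n^s\sigma_{-2s}(n)$ is even. Hence the residue theorem gives
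$$\eta_t(n)=g(it)=\frac1{2\pi i}\int_{(\delta)}\bigl(g(\xi+it)+g(\xi-it)\bigr)e^{\xi^2}\frac{d\xi}\xi.$$
Now insert the second formula in (2.2). The bound follows on using the lines $(\delta)$ and $(A)$. ∎

**Lemma 5.** *Let $t\neq0$ be real, $0<\Re\xi<\frac12$, and $u>1$. For real $r\ne0$, or $r=r_k$, put*
$$\Phi_r^\pm(u)=u^{it}\int_0^\infty B_r^\pm(x)B_t^\mp(x\sqrt u)(x/2)^{2\xi+2it}\,dx.$$
*Then*
$$\bigl\{(D+\tfrac12+\xi)^2+r^2+u^{-1}D(D-2it)\bigr\}\Phi_r^\pm=0.\tag{2.4}$$
*For real $r$, the function $\Phi_r^\pm(u)$ is the sum over $\rho\in\{r,-r\}$ of*
$$\frac{2\pi i\,C^\pm\,\Gamma(a+2it)}{\sinh(\pi\rho)\Gamma(a-2\xi)}\,u^{-a}\int_0^1v^{a-1}(1-v)^{a-1-2\xi}\Bigl(1+\frac vu\Bigr)^{-a-2it}dv,\tag{2.5}$$
*where $a=\frac12+\xi+i\rho$, $C^+=\cosh\pi t$ and $C^-=\cos\pi(a+it)$.*

*Proof.* We have
$$\int_0^\infty K_{2it}(zx)(x/2)^{2s-1}dx=\tfrac12\Gamma(s+it)\Gamma(s-it)z^{-2s}.$$
For $z>1$ we may therefore integrate the power series of $B_r^\pm(x)$ term by term against $K_{2it}(zx)(x/2)^{2\xi+2it}$. With the upper sign we take $z=\sqrt u$. With the lower sign, the exponential decay of $B^-_r$ lets us continue the identity to $z=i\sqrt u$ and $z=-i\sqrt u$. In both cases (2.3) gives
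$$\Phi_r^\pm(u)=\sum_{\rho}\frac{2\pi i\,C^\pm}{\sinh\pi\rho}\sum_{l\ge0}\frac{(-1)^l\Gamma(a+l)\Gamma(a+2it+l)}{l!\,\Gamma(1+2i\rho+l)}u^{-a-l}.$$
For $r=r_k$, the function $\Phi^+_r$ is instead twice the term with $\rho=r_k$, and $\Phi_r^-=0$. Equation (2.4) is the recurrence between consecutive coefficients. Formula (2.5) is Euler's integral for the hypergeometric series. ∎

## 3. Basic inequalities

This section contains the estimates for oscillatory integrals and Bessel functions that we need. In the first two lemmas, $g$ is smooth, supported on $x\asymp Y$, and satisfies $D^jg\ll P^j$ for $j\ge0$, where $P\ge1$.

**Lemma 6.** *Let $\phi$ be real, with $D^j\phi\ll\Lambda$ for $j\ge1$. Then $\int ge^{i\phi}dx/x$ is $\ll(P/\Lambda)^A$ if $|D\phi|\gg\Lambda$, and is $\ll P\Lambda^{-1/2}$ if $|D^2\phi|\gg\Lambda$.*

*Proof.* In the variable $\log x$, use repeated integration by parts and van der Corput's second derivative test, respectively. ∎

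**Lemma 7.** *For real $t$,*
$$B_t^\pm(x)\ll(1+|t|)(1+|\log x|),\qquad\text{and}\qquad B^-_t(x)\ll e^{\pi|t|-x}\quad(x\ge1).\tag{3.1}$$
*For $a>0$ and $b\ge0$ with $b^2\mp a^2\neq0$,*
$$\int g(x)e^{ibx}B_t^\pm(ax)\frac{dx}x\ll(1+|t|)(1+|\log aY|)\Bigl(\frac{bPY+P^2+t^2}{|b^2\mp a^2|Y^2}\Bigr)^A.\tag{3.2}$$

*Proof.* We have $B_t^+(x)=4\int_0^\infty\cos(x\cosh v)\cos(2tv)\,dv$, and the same holds for $B_t^-$ with $\sinh v$. One integration by parts on $v\ge1+|\log x|$ gives the first bound. The second follows from $|K_{2it}|\le K_0$.

Put $q=4t^2+\frac14$. The function $y=\sqrt xB_t^\pm(ax)$ solves $y''+(\pm a^2+qx^{-2})y=0$. Thus, for compactly supported $g_1$,
$$(b^2\mp a^2)\int g_1e^{ibx}y\,dx=\int(g_1''+2ibg_1'+qx^{-2}g_1)e^{ibx}y\,dx.$$
Start from $g_1=x^{-3/2}g$, iterate $A$ times, and apply (3.1). ∎

**Lemma 8.** *Let $Q$ be large, $\nu\ll Q$ complex, and $x\gg Q^{4/3}$. Then*
$$K_\nu(\mp ix)=x^{-1/2}\exp\Bigl(\pm i\Bigl(x+\frac{\nu^2}{2x}\Bigr)\Bigr)g_\pm(x),\qquad D^jg_\pm\ll1.$$

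*Proof.* Let first $z>0$ and $\nu$ be real. Put $z\sinh u_0=\nu$ and $\omega=z\cosh u_0$. In $K_\nu(z)=\frac12\int_{\mathbb R}e^{-z\cosh u+\nu u}du$, substitute $u=u_0+v$ and $s=2\sinh(v/2)$. This gives
$$K_\nu(z)=\tfrac12e^{\nu u_0-\omega}\int_{\mathbb R}\exp\bigl(-\tfrac12\omega s^2-\nu(\sinh v-v)\bigr)\frac{ds}{\sqrt{1+s^2/4}}.$$
In the sectors $|\arg(\pm s)|\le3\pi/8$ we have $\sinh v-v\ll|s|^2$ and $|1+s^2/4|\gg1$. Rotating the path through the angle $-\frac12\arg z$ therefore continues the formula to complex $\nu$ and $|\arg z|\le3\pi/4$, provided $|\nu/z|$ is small. The rotated integral is $\ll|z|^{-1/2}$, and
$$\nu u_0-\omega=-z+\nu^2/(2z)+O(|\nu|^4|z|^{-3}).$$
Hence $z^{1/2}e^{z-\nu^2/(2z)}K_\nu(z)$ is bounded in this sector for $|z|\gg Q^{4/3}$. Cauchy's inequality bounds its derivatives at $z=\mp ix$. ∎

**Lemma 9.** *If $\nu=\sigma+i\tau$ with $\sigma,\tau\ge1$, then $J_\nu(x)/\cos(\pi\nu/2)\ll(1+\tau/x)^{-\sigma}$ for $x>0$.*

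*Proof.* Let $x\sinh a=\tau$. In Schläfli's integral $2\pi iJ_\nu(x)=\int e^{x\sinh z-\nu z}dz$ [17, §6.2], take the polygonal path through $\infty-\frac12\pi i$, $a-\frac12\pi i$, $a+\frac12\pi i$, $\infty+\frac12\pi i$. At $z=a+ib$ the integrand has modulus
$$e^{\tau(b+\cos b)-\sigma a}\le e^{\pi\tau/2-\sigma a}.$$
On the horizontal parts its modulus is at most $e^{\pi\tau/2-\sigma\Re z}$. It remains to note that $e^a\ge1+\tau/x$. ∎

**Convention 2.** We fix $0<\delta<\frac1{100}$ and take $Q$ large in terms of $\delta$. The notation $\mathcal X\lesssim\mathcal Y$ means $\mathcal X\ll Q^{C\delta}\mathcal Y$ with an absolute constant $C$. A term is *negligible* if its total contribution is $O(Q^{-A})$, and $\sim$ denotes equality up to such terms.

A weight is *flat* if it is supported in a fixed compact subset of $(0,\infty)^d$ and each of its derivatives is $O(1)$. The letter $w$ denotes a flat weight, not always the same one. Each of our estimates uses finitely many derivatives of the weights, so a factor $x^{iy}$ in a weight costs only a power of $1+|y|$. Since $w^*$ decays rapidly, Mellin inversion separates the variables of a flat weight at no cost.

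## 4. Reduction

We now begin the proof of the Proposition. In this section we pass from the integral in (1.2) to an additive divisor sum.

By symmetry, let $t\ge0$. We may even suppose that $t\ge Q^{-2}$. Indeed, a shift of $t$ by $Q^{-2}$ changes $H_V(\frac12+it)$ by $O(Q^{-1})$, and the window has measure $O(Q^2)$. Write $\eta=\eta_t$ and
$$Y_0=Q^{4/3+2\delta},\qquad X=Q^\delta Y_0,\qquad\Delta=\lambda-t^2,\qquad T=|\Delta|+X.$$

By (2.2),
$$\mathcal L(s)=H_V(s+it)H_V(s-it)=\zeta(2s)\sum_n\eta(n)\tau_V(n)n^{-s}.$$
If $\Gamma_V$ is the gamma factor of $\mathcal L$, then $\Gamma_V\mathcal L$ is invariant under $s\mapsto1-s$. Hence
$$|H_V(\tfrac12+it)|^2\sim\frac1{\pi i}\int_{(2)}\frac{\Gamma_V(\frac12+s)}{\Gamma_V(\frac12)}\mathcal L(\tfrac12+s)e^{s^2}\frac{ds}s.$$
Here we exclude those $E_r$ with $||r|-t|\le Q^\delta$, for which the poles are not negligible. By the convexity bound for $\zeta$, they contribute only $\lesssim Q$ to (1.2).

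In the window we have $(1+|t+r_V|)(1+|t-r_V|)\ll T$. By Stirling's formula, the gamma quotient is therefore $\ll T^{\Re s}e^{O(|s|)}$ for fixed $\Re s>0$. Divide the Dirichlet series smoothly into dyadic pieces $n\asymp N$. Move the contour far to the right if $N>Q^\delta T$, and to $(\delta)$ otherwise. The function $h$ of Lemma 3 is positive on the whole spectrum and $\gg1/X$ in the window. By Cauchy's inequality, it thus suffices to prove that
$$\mathcal S=\int h(r_V)\Bigl|\sum_n\eta(n)\tau_V(n)w(n/N)\Bigr|^2dV\lesssim NQ^{3\theta/4}\qquad(1\le N\le Q^\delta T).\tag{4.1}$$

We open the square and apply Lemma 3. The diagonal is $\lesssim N$. The parts involving $J_\nu$ and $J_{\bar\nu}$ are conjugate, so we treat the first. Divide the moduli smoothly into dyadic ranges $\ell\asymp L$, and put $Y=N/L$. Then $x=4\pi\sqrt{mn}/\ell\asymp Y$.

We have $\Re\nu\,\Im\nu=2X$ and $|\nu|\le3Q$, so that $\Re\nu,\Im\nu\ge Q^{1/3}$. If $Y<Y_0$, Lemma 9 bounds the kernel by $x^2\exp(-cQ^\delta)$ with some $c>0$. These moduli are negligible. If $Y\ge Y_0$, we apply Lemma 8 to
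$$\pi iJ_\nu(x)=e^{-\pi i\nu/2}K_\nu(-ix)-e^{\pi i\nu/2}K_\nu(ix).$$
After division by $\cos(\pi\nu/2)$, the second term is $\ll\exp(-\pi\Im\nu+2X/x)$, which is negligible. In the first term, the factor $e^{-2X/x}$ goes into the weight. We are left with $O(\log Q)$ sums
$$\mathcal S_1=Y^{-1/2}\sum_{\ell,m,n}\frac{S(m,n;\ell)}\ell\eta(m)\eta(n)\,w\Bigl(\frac\ell L,\frac mN,\frac nN\Bigr)e^{i(x-2\lambda/x)},\qquad Y_0\le Y\ll Q^{2+\delta}.\tag{4.2}$$

Open the Kloosterman sum and apply Lemma 1 to the sum over $n$, taking $x=4\pi\sqrt{my}/\ell$ as the variable of integration. The leading terms are negligible by Lemma 6, because $t+|\lambda|/Y\ll Q^{-1/3}Y$ and $\zeta(1\pm2it)\ll Q^2$. Thus
$$\mathcal S_1\sim Y^{1/2}\sum_\pm\sum_{\ell,m,n}\frac{c_\ell(m\mp n)}\ell\eta(m)\eta(n)\int w\Bigl(\frac\ell L,\frac mN,\frac xY\Bigr)e^{i(x-2\lambda/x)}B_t^\pm\Bigl(x\sqrt{\frac nm}\Bigr)\frac{dx}x.$$
We use (3.2) with $b=1$ and $P=1+Q^2/Y$, so that $PY+P^2+t^2\ll Q^{2+\delta}$. It shows that we need keep only the upper sign and
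$$n=m+f,\qquad |f|\le NZ,\qquad Z=Q^{2+2\delta}Y^{-2}\le Q^{-2/3}.$$

Next we insert (2.3) and Lemma 8 for $B_t^+$. One of the two terms has a phase close to $2x$, and is negligible by Lemma 6. With $z=f/m$, the other has the phase $-\frac12xz-2\Delta/x+\Theta$, where
$$\Theta=x\bigl(1+\tfrac12z-\sqrt{1+z}\bigr)+2t^2x^{-1}\bigl((1+z)^{-1/2}-1\bigr).$$
The function $\Theta$ and all its derivatives with respect to $\log x$ and $\log|z|$ are $\ll YZ^2+Q^2Z/Y\ll1$, by the choice of $Y_0$. So $e^{i\Theta}$ can be treated as part of the weight in
$$\mathcal S_1\sim\sum_{\ell,m}\sum_{|f|\le NZ}\frac{c_\ell(f)}\ell\eta(m)\eta(m+f)\int w\Bigl(\frac\ell L,\frac mN,\frac{m+f}N,\frac xY\Bigr)e^{i\Theta}\exp\Bigl(-\frac{ifx}{2m}-\frac{2i\Delta}x\Bigr)\frac{dx}x.\tag{4.3}$$

Put
$$U=|\Delta|/Y.$$
If $U\le Q^\delta$, then $L\le Q^\delta T/Y\ll Q^{2\delta}$. The integral in (4.3) is $\ll(1+|f|/(LQ^\delta))^{-2}$ by Lemma 6, and hence $\mathcal S_1\lesssim N$.

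We may therefore assume that $U>Q^\delta$. Put $F=UL$ and $R=N/F=Y/U$. Since $|\Delta|\le2Q^2$, $R=Y^2/|\Delta|$ and $R^2U=Y^3/|\Delta|$, we have
$$Q^\delta\le U\le Q^{2/3}\le R,\qquad Q/R\le U^{1/2},\qquad|\Delta|=U^2R.\tag{4.4}$$

By Lemma 6, the integral in (4.3) is negligible unless $f\Delta>0$ and $|f|\asymp F$. As $F\le2Q^{-2\delta}NZ$, a flat weight in $|f|/F$ may replace the condition $|f|\le NZ$. Substitute $x=2\sqrt{\Delta m/f}\,e^v$ and $s=2\sinh(v/2)$. The phase becomes $\pm\omega(1+\frac12s^2)$, where $\omega=2\sqrt{\Delta f/m}\asymp U$. With $\hat g(y)=\int g(s)e^{-isy}ds$, Fresnel's formula reads
$$\int g(s)e^{\pm i\omega s^2/2}ds=\frac{e^{\pm\pi i/4}}{\sqrt{2\pi\omega}}\int\hat g(y)e^{\mp iy^2/(2\omega)}dy.$$
It shows that our integral equals
$$U^{-1/2}e^{\pm i\omega}\,w(\ell/L,|f|/F,m/N).\tag{4.5}$$

If $f>0$, then $\omega=2U\sqrt{R/u}$ with $u=m/f$. If $f<0$, we rename $(m+f,-f)$ as $(m,f)$ and get $\omega=2U\sqrt{R/(u+1)}$. The difference between these two phases goes into the weight, because $U\le R$. After a conjugation if necessary, the sign in (4.5) is $+$.

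Finally we separate the variables $\ell/L$, $f/F$ and $u/R$. By (2.2),
$$\sum_\ell\frac{c_\ell(f)}\ell w(\ell/L)=\frac1{2\pi}\int_{\mathbb R}w^*(i\beta)L^{i\beta}\frac{\sigma_{-i\beta}(f)}{\zeta(1+i\beta)}d\beta,$$
and the part $|\beta|>U^{1/2}$ is negligible. Consequently (4.1) will follow from
$$\mathcal D\lesssim NU^{1/2}Q^{3\theta/4},\tag{4.6}$$
where $|\beta|\le U^{1/2}$ and
$$\begin{gathered}\mathcal D=\sum_fb(f)\sum_m\eta(m)\eta(m+f)W(m/f),\\ b(f)=\sigma_{-i\beta}(f)w(f/F),\qquad W(u)=w(u/R)\exp\bigl(2iU\sqrt{R/u}\bigr).\end{gathered}\tag{4.7}$$

## 5. Return to the spectrum

We expand $\eta(m+f)$ by Lemma 4. Since $\eta_t$ and $B_t^\pm$ are even in $t$, it is enough to treat the part with $\Omega_t$, provided that $t$ is now allowed either sign. Open $c_\ell(m+f)$ and apply Lemma 1 to the sum over $m$. This part of $\mathcal D$ becomes $\mathcal D_0+\mathcal D_++\mathcal D_-$, where
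$$\mathcal D_0=\sum_\pm\zeta(1\pm2it)\sum_{f,\ell}fb(f)\frac{c_\ell(f)}{\ell^2}\int W(u)\,\Omega_t\Bigl(\frac{f(u+1)}{\ell^2}\Bigr)\Bigl(\frac{fu}{\ell^2}\Bigr)^{\pm it}du,$$
$$\mathcal D_\pm=\sum_{f,n,\ell}fb(f)\eta(n)\frac{S(f,\pm n;\ell)}{\ell^2}\int W(u)\,\Omega_t\Bigl(\frac{f(u+1)}{\ell^2}\Bigr)B_t^\mp\Bigl(\frac{4\pi\sqrt{fnu}}\ell\Bigr)du.$$
We shall insert the integral defining $\Omega_t$, with $\Re\xi=\delta$. Implied constants in this section may then contain a factor $e^{O(|\xi|)}$, which $e^{\xi^2}$ absorbs. The phase that arises is
$$\phi(u)=2U\sqrt{R/u}+t\log(1+1/u).\tag{5.1}$$
By (4.4), its second term and all $D$-derivatives of that term are $O(U^{1/2})$ for $u\asymp R$.

We begin with $\mathcal D_0$. The integral over $u$ is
$$\int w(u/R)(u+1)^\xi u^{it\pm it}e^{i\phi(u)}du.$$
By Lemma 6 it is negligible unless the sign is $+$ and $|t|\asymp U$, in which case it is $\lesssim RU^{-1/2}$. In that case we use $c_\ell(f)=\sum_{d\mid(\ell,f)}d\mu(\ell/d)$ and
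$$\sum_{f\equiv0\,(d)}\frac{\sigma_{-i\beta}(f)}{f^s}=\zeta(s)\zeta(s+i\beta)\,d^{-s}\sum_{q\mid d}\mu(q)\sigma_{-i\beta}(d/q)q^{-s-i\beta}.$$
Apply Mellin inversion and move to $\Re s=0$. The poles are negligible because $|t|\asymp U$ and $|\beta|\le U^{1/2}$. The two zeta factors together contribute $\lesssim U$. Hence
$$\sum_fb(f)c_\ell(f)f^{1+\xi+2it}\lesssim\ell^{1+\delta}FU.$$
This is to be summed against $\ell^{-2-2\delta}$, so
$$\mathcal D_0\lesssim RU^{-1/2}FU=NU^{1/2}.\tag{5.2}$$

We turn to $\mathcal D_\pm$. Apply (3.2) in the variable $\sqrt u$, with $b=0$ and $P=U+|t|$. Each step gains a factor $P^2\ell^2/(nN)$, while $\Omega_t$ supplies any power of $\min(1,N/\ell^2)$. The terms with $n>Q^\delta P^2$ are thus negligible. We divide the rest smoothly into dyadic ranges $n\asymp M$, with
$$M\ll Q^\delta(U+|t|)^2.\tag{5.3}$$
For fixed $f$ and $n$, the sum over $\ell$ is that of Lemma 2 with
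$$\varphi(x)=\frac x{4\pi\sqrt{fn}}\int W(u)\,\Omega_t\Bigl(\frac{(u+1)x^2}{16\pi^2n}\Bigr)B_t^\mp(x\sqrt u)\,du.$$
This function decays rapidly at $0$ by Lemma 4, and at $\infty$ by (3.2). So do its derivatives, since a derivative falling on $B_t^\mp$ can be removed by partial integration in $u$.

We apply Lemma 2, insert the definition of $\Omega_t$, and note that $\eta(n)n^{-it}=\sigma_{-2it}(n)$. The range $n\asymp M$ contributes
$$\ll F\int_{(\delta)}|e^{\xi^2}|\int\bigl|P_V(\beta,F)P_V(2t,M)\Psi(r_V)\bigr|\,dV\,|d\xi|,\tag{5.4}$$
where
$$P_V(\gamma,M)=\sum_n\frac{\sigma_{-i\gamma}(n)\tau_V(n)}{\sqrt n}w(n/M),\qquad\Psi(r)=\int w(u/R)(u+1)^\xi e^{i\phi(u)}\Phi_r^\pm(u)\,du.$$
The factors $f/F$ and $(n/M)^{-\xi}$ have been put into the weights.

**Lemma 10.** *If $r$ is real and $|r|\asymp U$, then $\Psi(r)\lesssim R^{1/2}U^{-1}$. For all other spectral parameters $r\neq0$, we have $\Psi(r)\ll(Q+|r|)^{-A}$.*

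*Proof.* We start with the second assertion. For $g$ supported on $u\asymp R$, put $I(g)=\int ge^{i\phi}\Phi_r^\pm\,du/u$. Multiply (2.4) by $ge^{i\phi}$ and integrate by parts. We have
$$(D\phi)^2=U^2R/u+O(U^{3/2}),\qquad U(U+|t|)/R\ll U^{3/2}.$$
The result is therefore $I(pg+\mathcal Rg)=0$, where $p=r^2-U^2R/u$ and $\mathcal R$ is a second order operator in $D$. The coefficients of $\mathcal R$ and their $D$-derivatives are $O(U^{3/2})$.

Unless $r$ is real and $|r|\asymp U$, we have $|p|\gg(U+|r|)^2$. Each use of $I(g)=-I(\mathcal R(g/p))$ then gains a factor $(U+|r|)^{-1/2}$. Also $\Phi_r^\pm\ll(Q+|r|)^{O(1)}$, by (3.1) and $|J_{2k-1}|\le1$. Since $U\ge Q^\delta$, the second assertion follows.

Now let $r$ be real with $|r|\asymp U$, and use (2.5). With $y=\Im\xi$ we have
$$|C^\pm|\le\exp\bigl(\pi\max(|t|,|\rho+y+t|)\bigr)=\exp\bigl(\tfrac\pi2(|\rho+y|+|\rho+y+2t|)\bigr).$$
By Stirling's formula, the quotient in front of (2.5) is thus $\lesssim1$. It remains to bound
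$$\int_0^1(v(1-v))^{i\rho}\,v^{\xi-1/2}(1-v)^{-\xi-1/2}q(v)\,dv,\tag{5.5}$$
where
$$q(v)=\int w(u/R)(u+1)^\xi e^{i\phi(u)}u^{-a}(1+v/u)^{-a-2it}du.$$
The phase of the last integral is $\phi(u)-\rho\log u-(\rho+2t)\log(1+v/u)$. By (4.4), its second $D$-derivative is $\frac12U\sqrt{R/u}+O(U^{1/2})$. Differentiation in $v$ brings in the factor $(a+2it)/(u+v)\ll U^{1/2}$. Hence Lemma 6 gives
$$q(v)\ll R^{1/2}U^{-1/2},\qquad q'(v)\ll R^{1/2}.$$
The part $|v-\frac12|\le U^{-1/2}$ of (5.5) is therefore $\ll R^{1/2}U^{-1}$. On the rest, the integrand is the derivative of $(v(1-v))^{i\rho}$ multiplied by
$$\frac{v^{1/2+\xi}(1-v)^{1/2-\xi}q(v)}{i\rho(1-2v)}.$$
The maximum and the total variation of this function there are $\ll R^{1/2}U^{-1}\log U$. One integration by parts ends the proof. ∎

## 6. Recursion

So far the hypothesis $\mathcal M(Q)\ll Q^{4/3+\theta}$ has not been used. We now apply it to (5.4).

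Let $\int_U$ denote the integral over those $V$ with $r_V$ real and $|r_V|\asymp U$. The other $V$ are negligible, by Lemma 10 and (2.1). This set is covered by $O(U^{2/3})$ windows of the type (1.2) with parameter $\asymp U$. Since $U\le Q^{2/3}$, it is also covered by $O(1)$ windows with parameter $3Q$. Thus
$$\int_U|H_V(\tfrac12+iy)|^4dV\ll\begin{cases}U^{2+\theta}&\text{if }|y|\le U,\\ Q^{4/3+\theta}&\text{if }|y|\le3Q.\end{cases}\tag{6.1}$$

By (2.2),
$$P_V(\gamma,M)=\frac1{2\pi i}\int_{(2)}w^*(s)M^s\frac{H_V(\frac12+s)H_V(\frac12+s+i\gamma)}{\zeta(1+2s+i\gamma)}ds.$$
We cut the path at heights $\pm U^{1/2}+O(1)$, chosen away from the poles, and move it to the imaginary axis. The error is negligible.

A pole is crossed only if $V=E_r$ and $|\gamma\mp r|\ll U^{1/2}$ for one of the signs, which forces $|\gamma|\asymp U$. The pole is then simple, and its residue is $\lesssim M^{1/2}(1+|\gamma\mp r|)^{-1}$. These residues contribute $\lesssim M$ to $\int_U|P_V|^2dV$. They do not occur for $\gamma=\beta$. If they occur for $\gamma=2t$, then $M\lesssim U^2\le UQ^{2/3}$ by (5.3).

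Therefore (6.1) and Cauchy's inequality give
$$\int_U|P_V(\beta,F)|^2dV\lesssim U^{2+\theta},\qquad\int_U|P_V(2t,M)|^2dV\lesssim U^{1+\theta/2}Q^{2/3+\theta/2}.$$
By Lemma 10 and Cauchy's inequality again, (5.4) is
$$\lesssim FR^{1/2}U^{-1}\cdot U^{3/2+3\theta/4}Q^{1/3+\theta/4}=NU^{1/2}\Bigl(\frac{Q^{2/3}}R\Bigr)^{1/2}U^{3\theta/4}Q^{\theta/4}\le NU^{1/2}Q^{3\theta/4},\tag{6.2}$$
where the last step uses $U\le Q^{2/3}\le R$. Together with (5.2), this proves (4.6) and hence (4.1). We conclude that $\mathcal M(Q)\lesssim XQ^{3\theta/4}$. As $\delta$ is arbitrary, the Proposition is proved. ∎

*Proof of Theorem 1.* The convexity bound and (2.1) give the hypothesis of the Proposition with $\theta=4$. Let $\theta_0$ be the infimum of the $\theta\ge0$ for which that hypothesis holds. The Proposition gives $\theta_0\le\frac34\theta_0$, so $\theta_0=0$. ∎

*Proof of Theorem 2.* Take $Q=2K+t$. In each of the two sums in (1.3), the numbers $r_V^2$ lie in a subinterval of $[-Q^2,Q^2]$ of length at most $3GK$. This is covered by $O(1+GKQ^{-4/3})$ windows, so Theorem 1 gives (1.3). For the special value of $G$ we have $(K+t)^{4/3}\le GK$, which gives the second assertion. Finally, take $G=1$ and $K=\kappa_j$ or $K=k$, and keep a single term. The lower bounds in (2.1) then yield (1.1) for every $t\ge0$. ∎

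## 7. Discussion

The recursion closes because (1.2) includes the window at $\lambda=0$ with $t$ as large as $Q$. This is where the dual moment lies, and the range $t\ll K^{3/2-\varepsilon}$ of [11] does not reach it. That window contains holomorphic forms as well as real analytic ones. Their contribution cancels the poles of $1/\cosh\pi r$ in Lemma 3, which is why small arguments can be discarded in Section 4 for every $\lambda$.

The exponent $\frac43$ enters in two ways. The condition $Y\ge Q^{4/3}$ keeps the phases simple, through Lemma 8, the bound for $\Theta$, and the inequality $Q/R\le U^{1/2}$. It also gives $U\le Q^{2/3}\le R$, which is exactly what (6.2) requires.

Lastly, the hybrid mean value needed in [11] is now a consequence. Cauchy's inequality and (1.3) with $G=K$ give
$$\sum_{K\le\kappa_j\le2K}\alpha_jH_j^2(\tfrac12)|H_j(\tfrac12+it)|^2\ll(K^2+Kt^{2/3})^{1+\varepsilon},$$
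which contains the bound $(K^2+t^{4/3})^{1+\varepsilon}$ of [11, Theorem 2].
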